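# The Krishnamoorthy–Gupta conjecture for the Wishart distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamoorthy and Gupta conjectured in 1989 that a certain orthogonally equivariant estimator of a normal precision matrix is minimax under entropy loss. This had been confirmed in dimensions two and three. We prove the conjecture in every dimension and extend it to all power divergences between the two Kullback–Leibler divergences. The proof removes the unknown scale matrix by raising the Wishart shape parameter, and then compares two determinants. It yields a coupling under which Hotelling's statistic on the leading sample principal components is smaller than Hotelling's statistic on fixed coordinates. Three applications follow: (i) a sharp, dimension-free bound on the variance of principal component regression; (ii) finite-sample validity of the classical $F$ and Wilks critical values after projection on sample principal components; and (iii) explicit predictive densities that improve on the best triangular-equivariant ones.

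## 1. Introduction

The usual estimator of a normal covariance matrix can be improved uniformly. James and Stein (1961) obtained a minimax estimator by rescaling the Cholesky factor of the sample covariance matrix, but their estimator depends on the order of the variables. Stein (1975) and Dey and Srinivasan (1985) showed that applying the same weights to the sample eigenvalues removes this defect and lowers the risk. Their result is a starting point of the theory of eigenvalue shrinkage.

That theorem concerns one of the two Kullback–Leibler divergences between the true and the fitted law. The other measures the loss in expected log-likelihood on a new observation, and for it the corresponding statement is a conjecture of Krishnamoorthy and Gupta (1989). In this paper, we prove that conjecture.

### 1.1. Review of triangular and spectral estimators

Let $\mathfrak S\sim\mathcal W_d(\alpha,\Sigma)$ have Cholesky factorization $\mathfrak S=LL^\top$, eigenvalues $\ell_1>\dots>\ell_d$ and unit eigenvectors $h_1,\dots,h_d$. Positive weights $\delta=(\delta_1,\dots,\delta_d)$ define a *triangular* and a *spectral* estimator of $\Sigma^{-1}$:
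$$
\widehat\Omega^{\triangle}_\delta=L^{-\top}\mathrm{diag}(\delta)L^{-1},\qquad
\widehat\Omega^{\circ}_\delta=\sum_{i=1}^d\frac{\delta_i}{\ell_i}\,h_ih_i^\top. \tag{1.1}
$$
The two entropy losses are
$$
\mathcal L_0=\mathrm{tr}(\widehat\Omega\Sigma)-\log|\widehat\Omega\Sigma|-d,\qquad
\mathcal L_1=\mathrm{tr}\{(\widehat\Omega\Sigma)^{-1}\}+\log|\widehat\Omega\Sigma|-d .
$$

Under $\mathcal L_1$, the triangular estimator with $\delta_i=\alpha+d+1-2i$ is minimax (James and Stein, 1961), and the spectral estimator dominates it. The proof of domination uses the Stein–Haff identity (Haff, 1979), which eliminates $\Sigma^{-1}$ from the risk.

Under $\mathcal L_0$, with $\alpha>d+1$, the triangular estimator with
$$
\delta_i=\frac{(\alpha-i)(\alpha-i-1)}{\alpha-1} \tag{1.2}
$$
is minimax (Krishnamoorthy and Gupta, 1989). On the evidence of simulations, those authors conjectured that the spectral estimator with the same weights is minimax as well. The risk now contains $\Sigma$ instead of $\Sigma^{-1}$, so the Stein–Haff identity does not apply directly.

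Perron (1997) proved the conjecture for $d=2$. He also gave counterexamples to its extension to arbitrary invariant convex losses. Sheena (2003) proved it for $d=3$. To our knowledge, it has remained open for every $d\ge4$.

### 1.2. Summary of our contributions

Our first step resembles an identity of Bailly, Gaunt, Ouimet, Richards and von Sachs (2026, Lemmas 5.2 and 5.3). They rewrite a derivative in the noncentrality parameter of a Wishart expectation as a Wishart expectation with a larger shape parameter, in which a parameter-free operator acts on the test function. The shape rises by two because the Laplace transform acquires a factor $|I_d+2T|^{-1}$, and the operator comes from an adjugate.

We eliminate the factor $\Sigma$ in $\mathsf E[\mathrm{tr}\{\Sigma F(\mathfrak S)\}]$ by a similar exchange. Writing $\Sigma=|\Sigma|\,\mathrm{adj}(\Sigma^{-1})$ would produce a differential operator of order $d-1$, which is ill suited to eigenprojections because they are discontinuous at ties. Our identity raises the shape by only one. The resulting operator is an average over rank-one perturbations, so it preserves inequalities (Proposition 3.1).

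The independence property behind this identity is classical; see Uhlig (1994). Läuter (1996) and Läuter, Glimm and Kropf (1998) used it to build exact tests from the principal components of the *total* sum-of-squares matrix. The new step is a determinantal comparison (Lemma 5.1) between those components and the components of $\mathfrak S$ itself.

Together, these give the coupling in Theorem 3.2 and the sharp inequality
$$
\mathsf E\Big[\sum_{i=1}^j\frac{h_i^\top\Sigma h_i}{\ell_i}\Big]\le\frac{j}{\alpha-j-1},
$$
from which the conjecture follows by summation by parts. The coupling also covers Hellinger loss and the other power divergences, and it recovers the risk inequality of Stein and of Dey and Srinivasan as an endpoint (Theorems 3.4 and 3.5).

### 1.3. Outline of the paper

Notation is fixed in Section 2. The main results are stated in Section 3 and applied in Section 4. Section 5 contains three lemmas, and Sections 6 and 7 contain the remaining proofs.

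## 2. Definitions and notation

Throughout, $\Sigma$ is a positive definite $d\times d$ matrix and $\alpha\in\mathbb N\cup(d-1,\infty)$. We write $|A|$ for a determinant, $A_{[j]}$ for a leading $j\times j$ block, and $x_{[j]}$ for the first $j$ coordinates of a vector.

The law $\mathcal W_d(\alpha,\Sigma)$ has Laplace transform $|I_d+2T\Sigma|^{-\alpha/2}$. For $\alpha>d-1$, its density is proportional to $|S|^{(\alpha-d-1)/2}\exp\{-\mathrm{tr}(\Sigma^{-1}S)/2\}$. For integer $\alpha$, it is the law of $Z^\top Z$, where $Z$ has $\alpha$ independent $\mathcal N_d(0,\Sigma)$ rows. The rank is almost surely $r=\min(\lceil\alpha\rceil,d)$, and the nonzero eigenvalues are almost surely distinct.

If $S$ has eigenvalues $\ell_1\ge\ell_2\ge\cdots$, orthonormal eigenvectors $h_i$ and rank at least $j$, put
$$
S_j^+=\sum_{i=1}^j\ell_i^{-1}h_ih_i^\top,\qquad T_j(S,x)=x^\top S_j^+x .
$$
Unless stated otherwise, $\mathfrak S\sim\mathcal W_d(\alpha,\Sigma)$ and $X\sim\mathcal N_d(0,\Sigma)$ are independent, and $T_j=T_j(\mathfrak S,X)$. When $\alpha>d-1$, the triangular counterpart of $T_j$ is
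$$
T_j^\triangle=\|(L^{-1}X)_{[j]}\|^2=X_{[j]}^\top\,\mathfrak S_{[j]}^{-1}X_{[j]},
$$
where $L$ is the lower triangular Cholesky factor of $\mathfrak S$.

For probability densities $P$ and $Q$, the power divergences are
$$
D_\lambda(P,Q)=\frac{1-\int P^{1-\lambda}Q^\lambda}{\lambda(1-\lambda)},\qquad 0<\lambda<1,
$$
together with $D_0=\int P\log(P/Q)$ and $D_1=\int Q\log(Q/P)$. Let $P_\Sigma$ be the $\mathcal N_d(0,\Sigma)$ density. A density $Q$ computed from $\mathfrak S$ has risk $R_\lambda(\Sigma,Q)=\mathsf E[D_\lambda(P_\Sigma,Q)]$. We identify an estimator $\widehat\Omega$ with the $\mathcal N_d(0,\widehat\Omega^{-1})$ density, so that $\mathcal L_0=2D_0$ and $\mathcal L_1=2D_1$.

A probability density $q$ on $\mathbb R^d$ is *ordered* if
$$
q(z)=\phi(\|z_{[1]}\|^2,\dots,\|z_{[d]}\|^2),
$$
where $\phi>0$ is nonincreasing in each of its first $d-1$ arguments. It is *strictly ordered* if $\phi$ is also strictly decreasing in one of them. Define the densities
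$$
Q_q^\triangle(y)=|\mathfrak S|^{-1/2}q(L^{-1}y),\qquad
Q_q^\circ(y)=|\mathfrak S|^{-1/2}\phi\big(T_1(\mathfrak S,y),\dots,T_d(\mathfrak S,y)\big).
$$
The first definition makes sense for any density $q$. Its risk does not depend on $\Sigma$, and we denote it by $R_\lambda(Q_q^\triangle)$.

If $\delta_1\ge\dots\ge\delta_d>\delta_{d+1}=0$, the centered normal density with precision matrix $\mathrm{diag}(\delta)$ is ordered, because
$$
\sum_{i=1}^d\delta_iz_i^2=\sum_{j=1}^d(\delta_j-\delta_{j+1})\|z_{[j]}\|^2. \tag{2.1}
$$
For this density, $Q_q^\triangle$ and $Q_q^\circ$ are the estimators (1.1).

## 3. Main results

Set $\mathfrak V=\mathfrak S+XX^\top$. Multiplying Laplace transforms shows that $\mathfrak V\sim\mathcal W_d(\alpha+1,\Sigma)$. Let $m_1\ge m_2\ge\cdots$ be its eigenvalues and $k_1,k_2,\dots$ its unit eigenvectors.

**Proposition 3.1** (Transfer identity).

*(i) Let $\alpha>d-1$, and let $V\mapsto C_V$ be a measurable choice of a square matrix with $C_VC_V^\top=V$. Then $U=C_{\mathfrak V}^{-1}X$ is independent of $\mathfrak V$, with density proportional to $(1-\|u\|^2)^{(\alpha-d-1)/2}$ on the unit ball. Hence, for measurable $g\ge0$,*
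$$
\mathsf E[g(\mathfrak S,X)]=\mathsf E[(\mathcal Tg)(\mathfrak V)],\qquad
(\mathcal Tg)(V)=\mathsf E\big[g(V-C_VUU^\top C_V^\top,\;C_VU)\big],
$$
*and the operator $\mathcal T$ does not depend on $\Sigma$.*

*(ii) For every $\alpha\in\mathbb N\cup(d-1,\infty)$, the variables $B_i=(k_i^\top X)^2/m_i$, $i\le r$, are jointly independent of $\mathfrak V$, and*
$$
\Big(B_1,\dots,B_r,1-\sum_{i\le r}B_i\Big)\sim\mathrm{Dirichlet}\Big(\frac12,\dots,\frac12,\frac{\alpha+1-r}{2}\Big).
$$

For $j\le r$, define
$$
\tau_j=\frac{B_1+\dots+B_j}{1-B_1-\dots-B_j}.
$$
By part (ii), $\tau_j$ is distributed as a ratio $\chi^2_j/\chi^2_{\alpha+1-j}$ of independent chi-square variables.

**Theorem 3.2** (Coupling).

*(i) Almost surely, $T_j\le\tau_j$ for all $j\le r$. The inequality is strict for $j<d$ and is an equality for $j=d$.*

*(ii) If $\alpha>d-1$, then $(|\mathfrak S|,\tau_1,\dots,\tau_d)$ has the same law as $(|\mathfrak S|,T_1^\triangle,\dots,T_d^\triangle)$.*

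*(iii) If $j\le r$ and $\Sigma=\mathrm{diag}(I_j,\varepsilon^2I_{d-j})$, then $T_j$ converges in law to $\tau_j$ as $\varepsilon\downarrow0$.*

**Corollary 3.3.** *If $j\le d$ and $\alpha>j+1$, then*
$$
\mathsf E[\mathrm{tr}(\Sigma\,\mathfrak S_j^+)]\le\frac{j}{\alpha-j-1}.
$$
*The inequality is strict for $j<d$, and the right-hand side is the supremum of the left-hand side over $\Sigma$.*

**Theorem 3.4** (Spectral procedures dominate triangular ones). *Let $\alpha\ge d$ and $\lambda\in[0,1]$, and let $q$ be ordered. Then, for every $\Sigma$,*
$$
R_\lambda(\Sigma,Q_q^\circ)\le R_\lambda(Q_q^\triangle).
$$
*The inequality is strict if $\lambda<1$, the right-hand side is finite and $q$ is strictly ordered.*

**Theorem 3.5** (The Krishnamoorthy–Gupta conjecture).

*(i) Let $d\ge2$ and $\alpha>d+1$, and take the weights (1.2). Under $\mathcal L_0$, the estimator $\widehat\Omega_\delta^\circ$ has strictly smaller risk than $\widehat\Omega_\delta^\triangle$ at every $\Sigma$. In particular, it is minimax.*

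*(ii) Let $\alpha\ge d$ and $0<\lambda<1$. There are weights $\delta_1\ge\dots\ge\delta_d>0$ for which $\widehat\Omega_\delta^\triangle$ is a minimax estimator of $\Sigma^{-1}$ under $D_\lambda$. For any such weights, $\widehat\Omega_\delta^\circ$ is also minimax.*

**Remark 3.1.** Adding the cases $\lambda=0$ and $\lambda=1$ of Theorem 3.4 gives the same risk comparison under the symmetric loss $\mathcal L_0+\mathcal L_1$. Perron's counterexamples show that some restriction on the loss is necessary. Our argument does not cover the quadratic loss $\mathrm{tr}\{(\widehat\Omega\Sigma-I_d)^2\}$, and we make no claim about it.

## 4. Applications

### 4.1. The variance of principal component regression

Let $Y=Z\beta+\eta$, where the $n$ rows of $Z$ are independent $\mathcal N_d(0,\Sigma)$ vectors, $\mathsf E[\eta\mid Z]=0$ and $\mathsf{Var}(\eta\mid Z)=\sigma^2I_n$. With $\mathfrak S=Z^\top Z$, regression on $j$ principal components gives $\widehat\beta_j=\mathfrak S_j^+Z^\top Y$. Let $\Pi_j=\sum_{i\le j}h_ih_i^\top$ and $\|b\|_\Sigma^2=b^\top\Sigma b$.

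**Proposition 4.1.** *If $j\le\min(d,n-2)$, then*
$$
\mathsf E\|\widehat\beta_j-\beta\|_\Sigma^2\le\mathsf E\|(I_d-\Pi_j)\beta\|_\Sigma^2+\frac{\sigma^2j}{n-j-1},
$$
*and the constant in the last term cannot be lowered.*

The last term is the prediction variance of least squares on $j$ fixed normal regressors (Breiman and Freedman, 1983). Choosing the $j$ directions from the data therefore never increases the variance. No eigenvalue gap is required, and $d$ may exceed $n$.

### 4.2. Critical values after projection on sample principal components

Process monitoring commonly compares Hotelling's statistic on a few principal components with an $F$ quantile; see Jackson (1991). That quantile is derived for fixed directions. The next result shows that it remains valid for estimated ones.

**Proposition 4.2.**

*(i) Let $Y,Y_1,\dots,Y_N$ be independent $\mathcal N_d(\mu,\Sigma)$ vectors. Let $\overline Y$ and $\mathfrak C$ be the sample mean and the unbiased sample covariance matrix of $Y_1,\dots,Y_N$. For $j\le\min(N-1,d)$, the statistic $(Y-\overline Y)^\top\mathfrak C_j^+(Y-\overline Y)$ is stochastically no larger than*
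$$
\frac{j(N^2-1)}{N(N-j)}\,F_{j,N-j}.
$$

*(ii) Let $\mathfrak S\sim\mathcal W_d(n,\Sigma)$ and $\mathfrak A\sim\mathcal W_d(s,\Sigma)$ be independent, with $n,s\in\mathbb N$. Let $j\le\min(n,d)$ and $H=(h_1,\dots,h_j)$. Then $|H^\top\mathfrak SH|/|H^\top(\mathfrak S+\mathfrak A)H|$ is stochastically no smaller than Wilks' statistic in dimension $j$ with $n$ error and $s$ hypothesis degrees of freedom.*

### 4.3. Predictive densities

For $\gamma>d-1$, let $f_\gamma$ be the probability density
$$
f_\gamma(z)\propto(1+\|z\|^2)^{-(\gamma-d+2)/2}\prod_{j=1}^{d-1}(1+\|z_{[j]}\|^2)^{-1}. \tag{4.1}
$$

**Proposition 4.3.** *Let $\alpha\ge d\ge2$ and $0\le\lambda<1$. Let $q$ be the density proportional to $f_{\alpha-\lambda}(\sqrt{1-\lambda}\,z)^{1/(1-\lambda)}$. At every $\Sigma$, the orthogonally equivariant density $Q_q^\circ$ has strictly smaller $D_\lambda$-risk than every density of the form $Q_p^\triangle$. For $0<\lambda<1$, it is minimax among all predictive densities.*

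## 5. Preliminary lemmas

The first lemma is deterministic. It uses two standard facts (Horn and Johnson, 2013, Section 4.3). Let $V$ be symmetric, and let $H$ have $j$ orthonormal columns. By Poincaré's separation theorem, the $i$th largest eigenvalue of $H^\top VH$ is at most that of $V$. Consequently, the maximum of $\mathrm{tr}(H^\top VH)$ over $H$ is the sum of the $j$ largest eigenvalues of $V$.

**Lemma 5.1.** *Let $S$ and $V-S$ be nonnegative definite, with $\mathrm{rank}(S)\ge j$. Let the columns of $H$ and $K$ be orthonormal eigenvectors for the $j$ largest eigenvalues of $S$ and $V$, respectively. Then*
$$
\frac{|K^\top SK|}{|K^\top VK|}\le\frac{|H^\top SH|}{|H^\top VH|}. \tag{5.1}
$$
*Equality holds if $j=d$. Whenever equality holds, $(I_d-HH^\top)VH=0$.*

*Proof.* By the separation theorem,
$$
0\le|K^\top SK|\le|H^\top SH|,\qquad 0<|H^\top VH|\le|K^\top VK|,
$$
and $|H^\top SH|>0$. This gives (5.1). If $j=d$, both sides equal $|S|/|V|$.

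Equality in (5.1) forces $|H^\top VH|=|K^\top VK|$. The eigenvalues of $H^\top VH$ are then the $j$ largest eigenvalues of $V$, so $H$ maximizes $\mathrm{tr}(H^\top VH)$ among orthonormal frames. The first-order condition for this maximum is $(I_d-HH^\top)VH=0$. ∎

The second lemma identifies the law of the triangular residual.

**Lemma 5.2.** *Let $\Sigma=I_d$, $\alpha\ge d$ and $0\le\lambda<1$. There is a constant $c>0$ such that, for all measurable $g\ge0$,*
$$
\mathsf E\big[|\mathfrak S|^{-\lambda/2}g(L^{-1}X)\big]=c\int g(z)f_{\alpha-\lambda}(z)\,\mathrm dz .
$$
*Moreover, $f_{\alpha-\lambda}(z)=\int e^{-z^\top Gz}\,\mu(\mathrm dG)$ for a positive measure $\mu$ on diagonal matrices with positive, nonincreasing diagonal entries.*

*Proof.* The factor $|\mathfrak S|^{-\lambda/2}$ changes the shape parameter to $\gamma=\alpha-\lambda>d-1$, up to a constant. It therefore suffices to show that $\xi=L^{-1}X$ has density $f_\gamma$ when the shape is $\gamma$.

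By Bartlett's decomposition (Muirhead, 1982, Theorem 3.2.14), the entries of $L$ are independent, with $L_{ii}^2\sim\chi^2_{\gamma-i+1}$ and $L_{ik}\sim\mathcal N(0,1)$ for $k<i$. Put $t_i=\|\xi_{[i]}\|^2$ and $t_0=0$. We have
$$
\xi_i=L_{ii}^{-1}\Big(X_i-\sum_{k<i}L_{ik}\xi_k\Big).
$$
Given $\xi_{[i-1]}$, the term in parentheses is $\mathcal N(0,1+t_{i-1})$ and is independent of $L_{ii}$. The conditional density of $\xi_i$ is thus a constant multiple of
$$
(1+t_{i-1})^{(\gamma-i+1)/2}(1+t_i)^{-(\gamma-i+2)/2}.
$$
Multiplying over $i$ gives (4.1).

For the last claim, write each factor of (4.1) as $(1+t_j)^{-a}=\Gamma(a)^{-1}\int_0^\infty s_j^{a-1}e^{-s_j(1+t_j)}\,\mathrm ds_j$, and set $G_{ii}=s_i+\dots+s_d$. ∎

The third lemma is the Hunt–Stein argument (Kiefer, 1957) for a bounded loss. The group $\mathcal G$ of lower triangular matrices with positive diagonal is solvable, hence amenable. Thus, if $\nu$ is its right Haar measure, there are sets $F_k$ with $0<\nu(F_k)<\infty$ and $\nu(F_k\setminus F_kg)/\nu(F_k)\to0$ for every $g\in\mathcal G$ (Bondar and Milnes, 1981).

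**Lemma 5.3.** *Let $\alpha\ge d$ and $0<\lambda<1$. Let $\mathcal Q$ be either the class of all densities or the class of centered normal densities. Every procedure $Q$ with values in $\mathcal Q$ satisfies*
$$
\sup_\Sigma R_\lambda(\Sigma,Q)\ge\rho:=\inf_{p\in\mathcal Q}R_\lambda(Q_p^\triangle).
$$

*Proof.* Write $Q(y)=|L|^{-1}p_L(L^{-1}y)$ with $p_L\in\mathcal Q$. If $\Sigma=gg^\top$ with $g\in\mathcal G$, then $L=gL_0$, where the law $\pi$ of $L_0$ does not depend on $g$. By invariance, the loss is $w(L_0,p_{gL_0})$, where
$$
w(L_0,p)=D_\lambda\big(P_{I_d},|L_0|^{-1}p(L_0^{-1}\,\cdot\,)\big)\in[0,M],\qquad M=\frac1{\lambda(1-\lambda)}.
$$
Average the risk over $g\in F_k$ and substitute $b=gL_0$. This gives
$$
\begin{aligned}
\sup_\Sigma R_\lambda(\Sigma,Q)
&\ge\frac1{\nu(F_k)}\int\!\!\int_{F_kL_0}w(L_0,p_b)\,\nu(\mathrm db)\,\pi(\mathrm dL_0)\\
&\ge\rho-M\int\frac{\nu(F_k\setminus F_kL_0)}{\nu(F_k)}\,\pi(\mathrm dL_0).
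\end{aligned}
$$
The last integral tends to zero by dominated convergence. ∎

## 6. Proofs of the main results

### 6.1. Proof of Proposition 3.1

(i) The joint density of $(\mathfrak S,X)$ is proportional to
$$
|S|^{(\alpha-d-1)/2}\exp\big[-\mathrm{tr}\{\Sigma^{-1}(S+xx^\top)\}/2\big].
$$
Substitute $V=S+xx^\top$, with Jacobian one, and then $x=C_Vu$, with Jacobian $|V|^{1/2}$. We have
$$
|S|=|V|-x^\top\mathrm{adj}(V)\,x=|V|(1-\|u\|^2),
$$
and $S$ is positive definite exactly when $V$ is positive definite and $\|u\|<1$. The density of $(\mathfrak V,U)$ is therefore proportional to
$$
|V|^{(\alpha-d)/2}e^{-\mathrm{tr}(\Sigma^{-1}V)/2}\cdot(1-\|u\|^2)^{(\alpha-d-1)/2},
$$
which proves (i).

(ii) If $\alpha>d-1$, apply (i) with the matrix $C_V$ whose columns are $m_i^{1/2}k_i$. Then $B_i=U_i^2$, and the density of $U$ gives the stated Dirichlet law.

Otherwise $\alpha=r$ is an integer. Let $Z$ have $\alpha+1$ independent $\mathcal N_d(0,\Sigma)$ rows, and let $\omega$ be independent of $Z$ and uniform on the unit sphere of $\mathbb R^{\alpha+1}$. The law of $Z$ is invariant under left multiplication by orthogonal matrices, so $(\mathfrak V,X)$ has the law of $(Z^\top Z,Z^\top\omega)$. In this representation $B_i=(a_i^\top\omega)^2$, where the vectors $a_i=m_i^{-1/2}Zk_i$ are orthonormal. Conditioning on $Z$ proves the claim. ∎

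### 6.2. Proof of Theorem 3.2

(i) Take $S=\mathfrak S$ and $V=\mathfrak V$ in Lemma 5.1. The formula for the determinant of a rank-one update gives
$$
\frac{|H^\top\mathfrak VH|}{|H^\top\mathfrak SH|}=1+T_j,\qquad
\frac{|K^\top\mathfrak SK|}{|K^\top\mathfrak VK|}=1-\sum_{i\le j}B_i=\frac1{1+\tau_j}.
$$
Hence (5.1) says that $T_j\le\tau_j$, with equality for $j=d$.

If equality holds for some $j<d$, then
$$
0=(I_d-HH^\top)\mathfrak VH=(I_d-HH^\top)XX^\top H.
$$
So $X$ lies in the column space of $H$ or in its orthogonal complement. Both are proper subspaces determined by $\mathfrak S$. Since $X$ has a density and is independent of $\mathfrak S$, this event has probability zero.

(ii) Apply Proposition 3.1(i) with $C_V$ equal to the Cholesky factor of $V$. Then $X_{[j]}^\top\mathfrak V_{[j]}^{-1}X_{[j]}=\|U_{[j]}\|^2$, and therefore
$$
1+T_j^\triangle=\frac{|\mathfrak V_{[j]}|}{|\mathfrak S_{[j]}|}=\frac1{1-\|U_{[j]}\|^2},\qquad
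|\mathfrak S|=|\mathfrak V|(1-\|U\|^2).
$$
We also have $|\mathfrak S|=|\mathfrak V|(1-\sum_{i\le d}B_i)$. The two vectors in the statement are thus the same function of $(\mathfrak V,U_1^2,\dots,U_d^2)$ and of $(\mathfrak V,B_1,\dots,B_d)$, respectively. These have the same law by Proposition 3.1.

(iii) Write $\mathfrak S=\Sigma^{1/2}\mathfrak W\Sigma^{1/2}$ and $X=\Sigma^{1/2}X_0$, where $(\mathfrak W,X_0)$ does not depend on $\varepsilon$. As $\varepsilon\downarrow0$, the matrix $\mathfrak S$ tends to $\mathrm{diag}(\mathfrak W_{[j]},0)$, which has rank $j$. The map $S\mapsto S_j^+$ is continuous at such a matrix. Hence $T_j$ converges almost surely to $(X_0)_{[j]}^\top\mathfrak W_{[j]}^{-1}(X_0)_{[j]}$. This has the law of $\tau_j$, by part (i) in dimension $j$. ∎

### 6.3. Proof of Corollary 3.3

By independence, $\mathsf E[T_j]=\mathsf E[\mathrm{tr}(\Sigma\mathfrak S_j^+)]$. Also, $\mathsf E[\tau_j]=j/(\alpha-j-1)$. The inequality and its strictness follow from Theorem 3.2(i). The statement about the supremum follows from Theorem 3.2(iii) and Fatou's lemma. ∎

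### 6.4. Proof of Theorem 3.4

For every $a>0$, Theorem 3.2 gives
$$
Q_q^\circ(aX)=|\mathfrak S|^{-1/2}\phi(a^2T_1,\dots,a^2T_d)
\ge|\mathfrak S|^{-1/2}\phi(a^2\tau_1,\dots,a^2\tau_d)
\overset{\mathrm{law}}=Q_q^\triangle(aX). \tag{6.1}
$$
Here we used $T_d=\tau_d$, so no monotonicity in the last argument is needed. If $q$ is strictly ordered, the inequality is almost surely strict.

For $\lambda=0$, we have $R_0(\Sigma,Q)=\int P_\Sigma\log P_\Sigma-\mathsf E[\log Q(X)]$. The claims follow from (6.1) with $a=1$.

For $0<\lambda<1$, the substitution $y=x/\sqrt{1-\lambda}$ gives
$$
\mathsf E\int P_\Sigma^{1-\lambda}Q^\lambda
=\frac{|2\pi\Sigma|^{\lambda/2}}{(1-\lambda)^{d/2}}\;\mathsf E\big[Q(X/\sqrt{1-\lambda})^\lambda\big]. \tag{6.2}
$$
This quantity is at most one, and the risk is a strictly decreasing function of it. The claims follow from (6.1) with $a=(1-\lambda)^{-1/2}$.

Finally, $(1-t^s)/s$ increases to $-\log t$ as $s\downarrow0$. Hence $\lambda D_\lambda\uparrow D_1$ as $\lambda\uparrow1$, and monotone convergence gives the case $\lambda=1$. ∎

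### 6.5. Proof of Theorem 3.5

(i) The weights (1.2) are positive and strictly decreasing, and the two estimators have the same determinant. By (2.1), Theorem 3.2(ii) and Corollary 3.3, the $\mathcal L_0$-risk of $\widehat\Omega_\delta^\triangle$ exceeds that of $\widehat\Omega_\delta^\circ$ by
$$
\sum_{j=1}^{d-1}(\delta_j-\delta_{j+1})\Big\{\frac j{\alpha-j-1}-\mathsf E[\mathrm{tr}(\Sigma\mathfrak S_j^+)]\Big\}>0 .
$$
Since $\widehat\Omega_\delta^\triangle$ is minimax (Section 1.1), so is $\widehat\Omega_\delta^\circ$.

(ii) For a positive definite matrix $\Delta$, let $A(\Delta)$ be the quantity (6.2) for the estimator $L^{-\top}\Delta L^{-1}$ at $\Sigma=I_d$. If $e_1,\dots,e_d$ are the eigenvalues of this estimator, then
$$
A(\Delta)=\mathsf E\prod_{i=1}^d\frac{e_i^{\lambda/2}}{(1-\lambda+\lambda e_i)^{1/2}}.
$$
Each factor is at most one and tends to zero as $e_i\to0$ or $e_i\to\infty$. By dominated convergence, $A$ is continuous and tends to zero as $\Delta$ leaves every compact subset of the open cone. Since $A>0$, it attains its maximum.

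Put $\kappa=\lambda/\{2(1-\lambda)\}$. By (6.2) and Lemma 5.2, there is a constant $c>0$ such that
$$
A(\Delta)=c\,|\Delta|^{\lambda/2}\int|G+\kappa\Delta|^{-1/2}\,\mu(\mathrm dG).
$$
Fiedler (1971) proved that if two positive definite matrices have eigenvalues $a_1\ge\dots\ge a_d$ and $b_1\ge\dots\ge b_d$, then the determinant of their sum is at least $\prod_i(a_i+b_i)$. It follows that $A(\Delta)\le A(\mathrm{diag}(\delta))$, where $\delta$ lists the eigenvalues of $\Delta$ in nonincreasing order.

The maximum of $A$ is therefore attained at some $\mathrm{diag}(\delta)$ with nonincreasing weights. Lemma 5.3 shows that $\widehat\Omega_\delta^\triangle$ is minimax, and Theorem 3.4 gives the last assertion. ∎

## 7. Proofs of the application results

### 7.1. Proof of Proposition 4.1

Given $Z$, the vector $\widehat\beta_j$ has mean $\Pi_j\beta$ and covariance matrix $\sigma^2\mathfrak S_j^+\mathfrak S\mathfrak S_j^+=\sigma^2\mathfrak S_j^+$. Hence
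$$
\mathsf E\|\widehat\beta_j-\beta\|_\Sigma^2=\mathsf E\|(I_d-\Pi_j)\beta\|_\Sigma^2+\sigma^2\,\mathsf E[\mathrm{tr}(\Sigma\mathfrak S_j^+)].
$$
Both claims follow from Corollary 3.3. ∎

### 7.2. Proof of Proposition 4.2

(i) Take $\alpha=N-1$, $\mathfrak S=(N-1)\mathfrak C$ and $X=\sqrt{N/(N+1)}\,(Y-\overline Y)$. The statistic equals $(N^2-1)T_j/N$. Now apply Theorem 3.2(i), noting that $\tau_j$ has the law of $jF_{j,N-j}/(N-j)$.

(ii) By Lemma 5.1 with $V=\mathfrak S+\mathfrak A$, the statistic is at least $|K^\top\mathfrak SK|/|K^\top VK|$. We identify the law of this ratio as in Läuter, Glimm and Kropf (1998).

Let $Z$ have $n+s$ independent $\mathcal N_d(0,\Sigma)$ rows, and let $\Pi$ be an independent, uniformly distributed orthogonal projection of rank $n$ in $\mathbb R^{n+s}$. Then $(\mathfrak S,V)$ has the law of $(Z^\top\Pi Z,Z^\top Z)$. The ratio becomes $|E^\top\Pi E|$, where $E=ZK(K^\top VK)^{-1/2}$ has orthonormal columns and depends only on $Z$. Its law therefore depends only on $n$, $s$ and $j$. Taking $d=j$ shows that it is Wilks' law. ∎

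### 7.3. Proof of Proposition 4.3

The function $f_{\alpha-\lambda}$ is a bounded density, so $q$ is well defined. By (4.1), it is strictly ordered.

Take $\Sigma=I_d$. For $\lambda=0$, Lemma 5.2 shows that $R_0(Q_p^\triangle)$ equals a finite constant minus $\int f_\alpha\log p$. By Gibbs' inequality, it is minimized at $p=f_\alpha=q$, where it is finite.

For $0<\lambda<1$, equation (6.2) and Lemma 5.2 show that minimizing $R_\lambda(Q_p^\triangle)$ amounts to maximizing
$$
\int f_{\alpha-\lambda}(\sqrt{1-\lambda}\,z)\,p(z)^\lambda\,\mathrm dz .
$$
By Hölder's inequality, the maximum is attained at $p=q$.

Strict domination now follows from Theorem 3.4, and minimaxity from Lemma 5.3. ∎
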